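# Nonnegativity of higher Frobenius–Schur indicators for Drinfeld doubles of reflection groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guralnick and Montgomery proved that every simple module over the Drinfeld double of a finite real reflection group has second Frobenius–Schur indicator +1. We prove that its $m$-th indicator is a nonnegative integer for every $m$ prime to 6. We prove the same for $m=3$ when the group has no factor of type $E$. This settles Courter's conjecture on $D(S_n)$, for all $n$, whenever $m$ is prime or prime to 6.

## 1. Introduction

We work over $\mathbb C$. For a finite group $G$, the simple $D(G)$-modules $V(g,\chi)$ are indexed by class representatives $g\in G$ and characters $\chi\in\operatorname{Irr}C_G(g)$. Their indicators are algebraic integers, given by [KSZ, §7.4; IMM, §2]:

$$\nu_m(V(g,\chi))=\frac1{|C_G(g)|}\sum_{z\in C_G(g)}\zeta_g(z)\chi(z),\qquad \zeta_g(z)=\#\{x\in G:x^m=(gx)^m=z\}.$$

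Thus all $m$-th indicators are nonnegative integers exactly when every $\zeta_g$ is a character. We allow the zero character.

### Previous results

- Guralnick and Montgomery [GM] proved that $\nu_2=1$ for doubles of all finite real reflection groups, extending [KMM].
- For $g=1$ and every $m$, nonnegativity is due to Scharf [Sc] for $S_n$. It holds for all classical Weyl groups by Adin, Hegedüs and Roichman [AHR].
- All indicators of $D(S_n)$ are integers [IMM]. Etingof [E, Theorem 2.1] proved the same for $D(A\wr S_n)$, with $A$ any finite abelian group.
- All indicators of doubles of dihedral groups are nonnegative integers, by Keilberg [Ke].
- Courter [C] conjectured that all indicators of $D(S_n)$ are nonnegative, and verified this for $n\le10$. Schauenburg [Sch] extended the computation to $n\le18$.

To my knowledge, there was no $m\ge3$ for which Courter's conjecture was known for all $n$.

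### New results

**Theorem 1.** *Let $G$ be a finite real reflection group and $V$ a simple $D(G)$-module. Then $\nu_m(V)$ is a nonnegative integer if either*

1. *$\gcd(m,6)=1$, or*
2. *$m=3$ and $G$ has no factor of type $E_6$, $E_7$ or $E_8$.*

Together with [GM], this gives $\nu_p(V)\ge0$ for every prime $p$ and every classical Weyl group. The main part of the proof is the following result.

**Theorem 2.** *Let $m=3$ or $\gcd(m,6)=1$, and let $A$ be a finite abelian group of order prime to $m$. Then all $m$-th indicators of $D(A\wr S_n)$ are nonnegative integers.*

The method also extends Scharf's theorem, with no restriction on $m$.

**Theorem 3.** *If the nontrivial cycles of $g\in S_n$ have distinct lengths, then $\nu_m(V(g,\chi))\ge0$ for all $m$ and all $\chi$.*

We do not settle the full conjecture for composite $m$ divisible by 2 or 3, nor the case $m=3$ in type $E$.

The proof reduces the problem to a weighted sum over dessins d'enfants. Only dessins with noncyclic automorphism groups can contribute negatively. We compensate for them using other covers of their prime-order quotients. No computer calculation is needed.

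**Conventions.** A class function is *positive* if it is a nonnegative real combination of irreducible characters. Products, restriction, inflation and induction preserve positivity. We write $z_p$ for the $p$-part of $z$. The symbol $[\mathcal P]$ is 1 if the statement $\mathcal P$ holds, and 0 otherwise.

## 2. Reduction to dessins

Fix $m\ge2$ and a finite abelian group $A$ of order prime to $m$. View $G_n=A\wr S_n$ as the group of $A$-equivariant permutations of a free $A$-set $\Omega$ with $n$ orbits.

### 2.1. Dessins

Let $\Delta=\langle X,Y\mid X^m=Y^m=1\rangle$. Define $\deg:\Delta\to\mathbb Z/m$ by $X,Y\mapsto1$. This homomorphism is injective on finite subgroups.

A finite-index subgroup $K\le\Delta$ determines a connected bipartite map on a closed oriented surface. Its edges are the elements of $\Delta/K$. Its black vertices, white vertices and faces are the cycles of $X$, $Y$ and $YX^{-1}$ respectively. A *point* $u$ is a vertex or the centre of a face, and its *degree* $d_u$ is the length of the corresponding cycle. We use these standard facts; see [LZ, Chapter 1] for background.

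- If the genus is $\gamma$, then $K$ has generators $a_i,b_i$ ($1\le i\le\gamma$) and $c_u$, one for each point $u$. The defining relations are $\prod[a_i,b_i]\prod c_u=1$, and $c_v^{m/d_v}=1$ for each vertex $v$. For a face $u$ we have $\deg c_u=0$.
- An inclusion $K\le L$ gives a branched cover. The points above $u$ correspond to the cycles of $c_u$ on $L/K$. A cycle of length $e$ gives a point of ramification index $e$ and degree $ed_u$.
- The group $N_\Delta(K)/K$ acts faithfully on the surface, preserving orientation and colours. The stabilizer of $u$ is cyclic, of order dividing $d_u$.

Let $p$ be a prime dividing $m$. A vertex $v$ is *$p$-flexible* if $p\mid m/d_v$. It is *$p$-minimal* if the $p$-adic valuation of $d_v$ is least among all vertices. The group $K$ contains an element of order $p$ exactly when it has a $p$-flexible vertex. In that case every $p$-minimal vertex is $p$-flexible.

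Counting edges gives
$$\sum_{v\text{ black}}d_v=\sum_{v\text{ white}}d_v.\tag{1}$$
Dividing by the largest common power of $p$ and reducing modulo $p$, we obtain:

**Lemma 2.1.** *If a group of automorphisms is transitive on the $p$-minimal vertices, then their number is divisible by $p$. In particular, there are always at least two $p$-minimal vertices.* ∎

By a *dessin* we mean a finite-index subgroup $K\le\Delta$ together with a homomorphism $\beta_K:K\to A$. We do not identify conjugate dessins. For dessins, $K\le L$ includes the condition $\beta_K=\beta_L|_K$. Let $H=H(K)$ be the stabilizer of $\beta_K$ in $N_\Delta(K)/K$.

A dessin determines a transitive $(\Delta\times A)$-set
$$\Omega_K=(\Delta\times A)/\{(k,\beta_K(k)^{-1}):k\in K\}.$$
The group $A$ acts freely on it, and $\operatorname{Aut}(\Omega_K)/A=H(K)$. We say that $K$ has *type $g$* if some $A$-isomorphism $\Omega_K\cong\Omega$ carries the action of $YX^{-1}$ to $g$. The type is determined by the multiset of pairs $(d_u,\beta_K(c_u))$, where $u$ runs over the faces.

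Let $W=L/K\le H$ have prime order $p\mid m$. Since $p\nmid|A|$, the map $\beta_K$ extends uniquely to $L$, making $L$ a dessin. Write $K=\ker\alpha$ with $\alpha:L\to\mathbb F_p$. Then
$$N_H(W)/W=\operatorname{Stab}_{H(L)}(\mathbb F_p\alpha),\qquad C_H(W)/W=\operatorname{Stab}_{H(L)}(\alpha).\tag{2}$$

### 2.2. Weights

Call $W=L/K$ *singular* if $L$ contains an element of order $p$. The cyclic group $\deg L$ then has order divisible by $p$. Hence $L$ has a unique subgroup $L^{(p)}$ of index $p$ containing $L\cap\ker\deg$. Call $W$ *special* if it is singular and $K=L^{(p)}$.

For $z\in H$ with $z_p\ne1$, let $W$ be the subgroup of order $p$ in $\langle z\rangle$. Define
$$f_p(z)=\begin{cases}1&\text{if $z_p=1$ or $W$ is not singular},\\ -1/(p-1)&\text{if $W$ is special and $z_p\in W\setminus\{1\}$},\\0&\text{otherwise},\end{cases}\qquad f=\prod_{p\mid m}f_p.$$

Call $p$ *tame* for $K$ if $H$ has a cyclic Sylow $p$-subgroup and a normal $p$-complement. Otherwise call $p$ *wild*.

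**Lemma 2.2.**

(a) *Suppose that $p$ is tame and $-1/(p-1)\le t\le1$. The function on $H$ equal to $1$, $t$ or $0$, according as $z_p$ has order $1$, $p$ or more than $p$, is positive. In particular, $f_p$ is positive.*

(b) *Let $W\le H$ have order $p$. If $N_H(W)=C_H(W)$ and this group has cyclic Sylow $p$-subgroups, then $p$ is tame.*

*Proof.* (a) The function is inflated from the cyclic Sylow $p$-subgroup. If that group is nontrivial, the Fourier coefficients on it are positive multiples of $1+(p-1)t$ and $1-t$. All subgroups of order $p$ are conjugate, so $f_p$ is either constant or a function of this form.

(b) Let $P\supseteq W$ be a Sylow $p$-subgroup. Since $WZ(P)$ is cyclic, $W\le Z(P)$, and so $P$ is cyclic. The group $N_H(P)$ centralizes $W$, and therefore centralizes $P$. Apply Burnside's normal complement theorem. ∎

By (2), if $p$ is wild, then either some element of $H(L)$ multiplies $\alpha$ by a scalar other than 1, or some element of order $p$ fixes $\alpha$.

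### 2.3. The reduction

Let $g\in G_n$, and let $\chi\in\operatorname{Irr}C_{G_n}(g)$ have $A$ in its kernel. For a dessin $K$ of type $g$, the function $\hat\chi=\operatorname{Re}\chi/\chi(1)$ induces a well-defined positive class function on $H(K)$. It satisfies $|\hat\chi|\le\hat\chi(1)=1$. Put
$$S(K)=\sum_{z\in H(K)}f(z)\hat\chi(z),$$
and consider the condition
$$\sum_{K\text{ of type }g}S(K)\ge0\quad\text{for every such }\chi.\tag{$*$}$$

**Proposition 2.3.** *If $(*)$ holds for the restriction of $g$ to every nonempty $\langle g,A\rangle$-invariant subset of $\Omega$, then $\zeta_g$ is a character.*

The proof refines the linear calculation used for integrality in [IMM] and [E].

*Proof.* Fix $z$ commuting with $g$. Let $\mathcal X$ be the set of $x\in C_{G_n}(z)$ such that $x^m=y^m=1$, where $y=gx$. For $x\in\mathcal X$, the element $z$ permutes the orbits of $\langle x,y,A\rangle$. For each cycle of this permutation, of length $c$ say, choose an orbit $O$ in it and form $f(z^c|_O)$. Let $\operatorname{wt}(x)$ be the product of these numbers. We claim that
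$$\zeta_g(z)=\sum_{x\in\mathcal X}\operatorname{wt}(x).\tag{3}$$

Put $B=\langle z,A\rangle$. Every $x$ counted on either side commutes with $B$. Fix the induced permutations $\bar x,\bar y$ of $\Omega/B$; they satisfy $\bar x^m=\bar y^m=1$. Both counts factor over the orbits of $\langle\bar x,\bar y\rangle$, so we may assume that $\Omega/B=\Delta/M$ is transitive. If $\bar x$ has a lift commuting with $B$, all points of $\Omega$ have the same stabilizer in $B$. Replacing $B$ by its image, we may write $\Omega=(\Delta/M)\times B$, with $B$ written additively.

A lift $x$ is now a labelling of the edges by elements of $B$. Above a vertex $v$, the permutation $x^{d_v}$ or $y^{d_v}$ acts by an element $h_v\in B$. Up to an additive constant, $h_v$ is the sum of the labels at $v$. The graph is connected and bipartite, so $(h_v)$ is uniformly distributed over the solutions of a single equation
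$$\sum_{\text{white}}h_v-\sum_{\text{black}}h_v=b_0.\tag{4}$$
Put $e_v=m/d_v$. The left side of (3) imposes $e_vh_v=z$ for all $v$. The right side imposes $e_vh_v=0$.

Suppose first that every $e_v$ is prime to $|B|$. Then all weights are 1. The conditions become $h_v=z/e_v$ and $h_v=0$ respectively. By (1), $\sum_{\text{white}}1/e_v=\sum_{\text{black}}1/e_v$. So the first vector satisfies (4) exactly when the second does, and the two counts agree.

Now suppose that a prime $p$ divides $|B|$ and some $e_v$. Since $z$ generates $B/pB\ne0$, the left side is zero. A lift in $\mathcal X$ has a monodromy homomorphism $\alpha:M\to B$. The corresponding orbit has dessin $K=\alpha^{-1}(A)$, and $z^c$ generates $M/K$. For a prime $q\mid m$, let $\alpha_q$ be the $q$-primary component of $\alpha$. By definition, $f_q(z^c)$ equals

- $1$, if $\alpha_q=0$ or $M$ has no element of order $q$;
- $-1/(q-1)$, if $M$ has such an element and $\ker\alpha_q=M^{(q)}$;
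- $0$, otherwise.

The Sylow $p$-subgroup of $B$ is cyclic, so there are $p-1$ homomorphisms $\omega:M\to B$ with kernel $M^{(p)}$. Each vanishes on the face generators. It is therefore the monodromy of a $B$-bundle over $\Delta/M$ on which $YX^{-1}$ acts with zero labels. Adding the $X$-labels of this bundle permutes our lifts and replaces $\alpha$ by $\alpha+\omega$. Hence the lifts with $\alpha_p=0$ cancel those with $\ker\alpha_p=M^{(p)}$. This proves (3).

Let $F_g(z)$ be the part of the sum (3) in which $\langle x,y,A\rangle$ is transitive. This function is constant on cosets of $A$. The $C_{G_n}(g)$-orbits of transitive pairs $(x,y)$ correspond to the conjugacy classes of dessins $K$ of type $g$. The orbit has size $|C_{G_n}(g)|/(|A||H(K)|)$, and the class has size $n/|H(K)|$. So $(*)$ says exactly that $F_g$ is positive.

We show by induction on $n$ that $F_g$ and $\zeta_g$ are characters. For each proper nonempty invariant subset $O$, choose a module $U(O)$ affording $F_{g|O}$, compatibly with isomorphisms. Consider
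$$\bigoplus_{\pi}\ \bigotimes_{O\in\pi}U(O),$$
where $\pi$ runs over the partitions of $\Omega$ into at least two $\langle g,A\rangle$-invariant subsets. By (3), its character is $\zeta_g-F_g$. By Etingof's theorem, $\zeta_g$ is a virtual character. Thus $F_g$ is a positive virtual character, hence a character, and so is $\zeta_g$. ∎

**Proof of Theorem 3.** The case $m=1$ is immediate. For $m\ge2$, take $A=1$. The hypothesis passes to invariant subsets. If $g\ne1$, every automorphism of a dessin of type $g$ fixes each face of degree greater than 1. If $g=1$, the dessin has only one black vertex. In both cases $H$ is cyclic, so $f$ is positive by Lemma 2.2. Thus every $S(K)$ is nonnegative. ∎

To prove Theorem 2, we now fix $g$ and $\chi$ and verify $(*)$.

## 3. The case $\gcd(m,6)=1$

### 3.1. Families, costs and donors

A *family* is a triple $(L,p,\Phi)$, where $L$ is a dessin containing an element of prime order $p$, and $\Phi$ is a set of faces of $L$. Consider covers of $L$ of degree $p$ that are totally ramified at $\Phi$ and unramified at the other faces. These conditions determine their type, which we require to be $g$.

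The *marked points* of the family are the faces in $\Phi$ and the $p$-flexible vertices. Let $N$ be their number; by Lemma 2.1, $N\ge2$. Let $\gamma$ be the genus of $L$, and let $\Sigma$ be the surface with the marked points removed. Put
$$\kappa=2\gamma-2+N,\qquad Q=\operatorname{Stab}_{H(L)}(\Phi).$$

The *members* of the family are the normal subgroups $K\le L$ of index $p$ whose set of ramified faces is $\Phi$. They correspond to certain lines $\mathbb F_p\alpha$ in $H^1(\Sigma;\mathbb F_p)$, a space of dimension $\kappa+1$. Every pair $(K,W)$, with $K$ of type $g$ and $W=L/K$ singular, belongs to exactly one family. Define
$$\operatorname{cost}(K,W)=[p\text{ wild for }K]\cdot\#\{z\in H:W\le\langle z\rangle\}+[W\text{ special and }\kappa\ge1]\cdot|C_H(W):W|.$$
The cost of a family is the total cost of its members. At most one member is special, so the second terms contribute at most $|Q|$.

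Suppose that $\kappa\ge1$. A *donor* of the family is a dessin $K\le L$ of index $p$, not necessarily normal, whose monodromy on $L/K$ is as follows:

- $c_v$ is trivial for one $p$-minimal vertex $v$;
- $c_u$ is a $p$-cycle for every other marked point $u$;
- $c_u$ is trivial for every unmarked point $u$.

A donor has type $g$. It has exactly $p$ vertices that are $p$-minimal, namely those above $v$. By Riemann–Hurwitz, its genus $\gamma_K$ satisfies
$$2\gamma_K-2=p(2\gamma-2)+(N-1)(p-1)=p(\kappa-1)-(N-1).\tag{5}$$
Thus $\gamma_K=0$ if $\kappa=1$, and $\gamma_K\ge2$ if $\kappa\ge2$.

**Lemma 3.1.** *A donor of a family with $\kappa=1$ is a donor of no other family. Families with $\kappa=0$ have cost zero. For every dessin $K$ of type $g$,*
$$S(K)\ge[K\text{ is a donor}]-\sum_{W\text{ singular}}\operatorname{cost}(K,W).\tag{6}$$

*Proof.* Let $K$ be a donor for the prime $p$. Every subgroup of $H(K)$ of prime order $q$ has $q\mid m$ and is singular. For $q=p$, this holds because $K$ has $p$-flexible vertices. For $q\ne p$, the subgroup fixes one of the $p$ minimal vertices, and the image of that vertex in the quotient is $q$-flexible.

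If $\kappa=1$, the donor is a cyclic cover branched at two points. The group $H(K)$ acts on a sphere and has order prime to 6. It is therefore a cyclic group of rotations about the two ramification points. So it acts freely on the $p$ minimal vertices, and $H(K)=L/K$. By (5), any family having $K$ as a donor has $\kappa=1$. Hence $K$ determines the family.

If $\kappa=0$, a member is a sphere, totally ramified over the two marked vertices. By Lemma 2.1, $Q$ fixes both of them. So $N_H(W)$ fixes a vertex and is cyclic. Thus $p$ is tame, and the cost is zero.

To prove (6), note that for $W$ of order $p$,
$$\#\{z:z_p\in W\setminus\{1\}\}\le(p-1)|C_H(W):W|.\tag{7}$$
Suppose that $K$ is not a donor. The function $\psi=\prod_{p\text{ tame}}f_p$ is positive, and $|f-\psi|\le\sum_{p\text{ wild}}|1-f_p|$. Summing over $H$ and using (7) gives (6).

Suppose that $K$ is a donor. If $z\ne1$ and $f(z)\ne0$, then some $z_q$ generates a special subgroup, and $|f(z)|\le1/(q-1)$. So (7) gives
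$$S(K)\ge1-\sum_{W\text{ special}}|C_H(W):W|.$$
None of these pairs $(K,W)$ has $\kappa=0$. Indeed, either $K$ has positive genus, or $H(K)=L/K$ belongs to a family with $\kappa=1$. ∎

It remains to show that the number of donors is at least the total cost.

### 3.2. Counting donors

**Lemma 3.2.** *If $\kappa\ge2$, each $p$-minimal vertex of $L$ gives at least*
$$\tfrac53\,p^{2\gamma-1}\big((p-1)!\big)^{\kappa-1}$$
*donors. If $\kappa=1$, each gives one. Different vertices give different donors.*

*Proof.* Only the first assertion needs proof. Put $j=N-1$, and let $c$ be a $p$-cycle. By Frobenius's formula [LZ, Appendix A], the number of homomorphisms $L\to S_p$ with the prescribed monodromy is
$$(p!)^{2\gamma-1}\big((p-1)!\big)^j\sum_{\rho\in\operatorname{Irr}S_p}\frac{\rho(c)^j}{\rho(1)^{\kappa-1}}.$$
They are all transitive, and each subgroup of index $p$ arises $(p-1)!$ times. Only hook characters contribute to the sum, which equals
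$$\sum_{i=0}^{p-1}(-1)^{ij}\binom{p-1}{i}^{1-\kappa}.$$
The absolute values of the terms decrease towards the middle, so the sum is at least $2-2(p-1)^{1-\kappa}$. This is at least $5/3$ unless $(p,\kappa)=(5,2)$. In that case the sum is at least $2-\frac12+\frac16=\frac53$. ∎

Let $t(\kappa)$ be the largest integer prime to 6 that is less than $5(\kappa-1)/2$. Thus $t(2)=t(3)=1$ and $t(4)=t(5)=7$.

**Lemma 3.3.** *A donor of a family $(L,p,\Phi)$ with $\kappa\ge2$ is a donor of at most $t(\kappa)$ families with prime $p$.*

*Proof.* Let $K$ be the donor. These families correspond to distinct overgroups $L=L_1,\dots,L_r$ of $K$. Put $M=\langle L_1,\dots,L_r\rangle$ and $s=|M:L|$. On the edge set $\Delta/K$, the equivalence relation defined by $M$ is generated by those defined by the $L_i$.

Let $\Lambda$ be the set of edges at the $p$-minimal vertices of $K$. It is a union of $L_i$-fibres for each $i$, hence a union of $M$-fibres. So the cover $L\le M$ is totally ramified at $v$. In particular, $s$ divides $d_v$, and hence $m$.

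An $M$-fibre inside $\Lambda$ has $s$ edges at each minimal vertex. Fix one of its edges at the first minimal vertex. The $L_i$-fibre of this edge contains exactly one edge at the second minimal vertex. These $r$ edges are distinct, because $L_i\cap L_j=K$ for $i\ne j$. Thus $r\le s$.

All edges in an $L_i$-fibre have the same black, white and face degrees. The same therefore holds in an $M$-fibre. Hence all points of $K$ above a point $u$ of $M$ have the same ramification index $o_u$. This index divides $ps$, so it is 1 or at least 5. Riemann–Hurwitz gives
$$0<2\gamma_K-2=ps\Big(2\gamma_M-2+\sum_u(1-1/o_u)\Big).$$
The bracket is positive, and so it is at least $1-3/5=2/5$. By (5), $s<5(\kappa-1)/2$. ∎

### 3.3. Bounding costs

**Lemma 3.4.** *A family with $\kappa\ge2$ has cost at most*
$$p^{\kappa+1}+\frac{6\kappa}{p-1}\,p^{\lfloor\kappa/2\rfloor+2}.$$

*Proof.* The orientable orbifold $\Sigma/Q$ has a puncture and has Euler characteristic $-\kappa/|Q|<0$. Such an orbifold has Euler characteristic at most $-1/6$. So $|Q|\le6\kappa$.

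Every $a\in Q\setminus\{1\}$ fixes a subspace of $H^1(\Sigma;\mathbb F_p)$ of dimension at most $e=\lfloor\kappa/2\rfloor+1$. To see this, we may assume that $a$ has prime order $q$. Suppose that $a$ has $r$ fixed points on $\Sigma$, and that the quotient surface has Euler characteristic $-\kappa'$. Then $\kappa'\ge-1$ and $\kappa=q\kappa'+(q-1)r$.

- If $q\ne p$, the fixed space has dimension $\kappa'+1\le e$.
- If $q=p$, the inflation–restriction sequence bounds its dimension by that of $H^1$ of the quotient orbifold group. The latter is $\kappa'+1+r\le1+(\kappa+1)/(p-1)$, which is at most $1+\kappa/2$.

For each member,
$$\#\{z:W\le\langle z\rangle\}\le(p-1)+p\big(|C_H(W):W|-1\big).$$
Summing over the members and using (2), the cost is at most
$$p^{\kappa+1}+p(|Q|-1)\frac{p^e-1}{p-1}+|Q|\le p^{\kappa+1}+\frac{|Q|\,p^{e+1}}{p-1}.\qquad∎$$

**Lemma 3.5.**

(a) *If $\kappa=1$, the cost is at most 1.*

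(b) *If $\kappa=2$, either the cost is at most 1, or $L$ has four $p$-minimal vertices and the cost is at most $p^2+1$.*

(c) *If $p=5$, $\gamma=0$ and $\kappa\in\{3,4\}$, the cost is at most 126.*

*Proof.* If $Q=1$, no member is wild and the cost is at most 1.

The only case of positive genus is $\gamma=1$, $N=2$. By Lemma 2.1, $Q$ then fixes both marked vertices, so its order is prime to 6. A finite-order automorphism of a torus with a fixed point has order dividing 4 or 6. Thus $Q=1$.

In the other cases $\gamma=0$ and $3\le N\le6$, so $Q$ acts faithfully on the marked points.

Suppose that $5\nmid|Q|$. Then $Q$ is a $\{2,3\}$-group, so it acts freely on the vertices. By Lemma 2.1 it has at least two orbits on the $p$-minimal vertices, and so $2|Q|\le N$. This proves (a).

If $|Q|=2$, a wild member is a line in the $(-1)$-eigenspace of the involution, and it has $C_H(W)=W$. A class $\alpha$ is determined by its values at the marked points, so this eigenspace has dimension at most $\lfloor N/2\rfloor$. The cost is therefore at most $p^{\lfloor N/2\rfloor}+1$. This proves (b), and it is at most 126 in case (c). If $|Q|=3$, then $p=5$, no member is wild, and the cost is at most 3.

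Finally, suppose that $5$ divides $|Q|$, so that we are in case (c). If $N=5$, the marked points form one orbit of vertices, whose stabilizers have order dividing $\gcd(24,m)=1$. If $N=6$, Lemma 2.1 rules out transitivity, so $Q$ fixes a point and is a cyclic group of rotations with an orbit of size 5. In both cases $|Q|=5$, and $Q$ fixes only one line in $H^1(\Sigma;\mathbb F_5)$. The cost is at most $25+5$. ∎

### 3.4. Proof of $(*)$

Put $\varepsilon_5=13/16$, and $\varepsilon_p=2^{4-p}$ for $p\ge7$. The sum over all primes $p\ge5$ is at most $13/16+1/6<1$. We claim that every family with $\kappa\ge2$ satisfies
$$t(\kappa)\cdot\text{cost}\le\varepsilon_p\cdot\#\{\text{donors}\}.\tag{8}$$
Recall that $L$ always has at least two $p$-minimal vertices.

For $\kappa=2$, Lemmas 3.2 and 3.5(b) reduce (8) to
$$p^2+1\le\varepsilon_p\,\frac{20\,(p-1)!}{3p}.$$
This is an equality for $p=5$, and it holds for $p\ge7$.

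For $p=5$ and $3\le\kappa\le5$, the lemmas give the following bounds. In each row, the ratio of the two entries is less than $13/16$.

| Case | $t(\kappa)\cdot$cost, at most | Donors, at least |
|---|---:|---:|
| $\kappa=3,\ \gamma=0$ | 126 | 384 |
| $\kappa=4,\ \gamma=0$ | 882 | 9216 |
| $\kappa=3,\ \gamma\ge1$ | 1188 | 9600 |
| $\kappa=4,\ \gamma\ge1$ | 48125 | 230400 |
| $\kappa=5$ | 142188 | 221184 |

The remaining cases are $p=5$, $\kappa\ge6$ and $p\ge7$, $\kappa\ge3$. Here Lemma 3.4 bounds the cost by $2p^{\kappa+1}$, so it suffices that
$$3(\kappa-1)p^{\kappa+2}\le2\varepsilon_p\big((p-1)!\big)^{\kappa-1}.$$
At $(p,\kappa)=(5,6)$ this reads $5859375\le12939264$. At $(7,3)$ it reads $100842\le129600$. In these ranges, the ratio of the right side to the left increases with $\kappa$, and also with $p$ for $p\ge7$. This proves (8).

Now let each family with $\kappa\ge2$ take the amount $\varepsilon_p/t(\kappa)$ from each of its donors. By (8), this covers its cost. By Lemma 3.3, each such donor gives at most $\sum_p\varepsilon_p<1$ in total. Families with $\kappa=1$ have cost at most 1 and have donors used by no other family. Families with $\kappa=0$ cost nothing.

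So the total cost is at most the number of donors. Summing (6) proves $(*)$. ∎

## 4. The case $m=3$

Now the flexible vertices are the *leaves*, that is, the vertices of degree 1. Automorphism groups act freely on them.

### 4.1. Local scores

Let $f_0$ be obtained from $f$ by replacing the value $-1/2$ by 0. Put
$$S_0(K)=\sum_zf_0(z)\hat\chi(z),\qquad\tau(K,W)=\sum_{z:\ z_3\in W\setminus\{1\}}\hat\chi(z).$$
Then $S(K)=S_0(K)-\frac12\sum_{W\text{ special}}\tau(K,W)$. For singular $W$, define
$$s(K,W)=\begin{cases}S_0(K)/\#\{\text{subgroups of order 3 in }H\}&\text{if 3 is tame},\\[2pt] -\sum_{z:\ W\le\langle z\rangle}\hat\chi(z)&\text{if 3 is wild}.\end{cases}$$
Since $\sum_z\hat\chi(z)\ge0$, we always have $S_0(K)\ge\sum_{W\text{ singular}}s(K,W)$.

Fix a dessin $L$ with $k>0$ leaves. Put $Q=H(L)$ and $\omega=\deg|_L$. Fix a vector $b=(b_u)$ of elements of $\mathbb F_3$, indexed by the faces, whose support is the ramification set of triple covers of type $g$. Let
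$$\mathcal V=\{\alpha\in\operatorname{Hom}(L,\mathbb F_3):\alpha(c_u)=b_u\text{ for every face }u\}.$$
For $\alpha\ne0$, write $s(\alpha)$ and $\tau(\alpha)$ for the values at $K=\ker\alpha$, $W=L/K$. Call $\alpha$ tame or wild according as 3 is tame or wild for $K$. If $b=0$, declare $0$ to be wild, and put $\tau(0)=\tau(\omega)$ and $s(0)=-\tau(\omega)$.

Each pair $(K,W)$ arises from two vectors $\pm\alpha$, and the term $s(0)$ accounts for the special pair. So $(*)$ will follow if we prove, for all $L$ and $b$, that
$$\sum_{\alpha\in\mathcal V}s(\alpha)\ge0.\tag{9}$$

Write $Q_\alpha$ for the stabilizer of $\alpha$. We use three facts.

**(i)** *If $\alpha$ is tame, then $s(\alpha)\ge\theta\tau(\alpha)$ for every $\theta\in[-1,\frac12]$.* This is Lemma 2.2(a), since all subgroups of order 3 are conjugate.

**(ii)** *If $\alpha$ is wild, then $s(\alpha)\ge-2-3(|Q_\alpha|-1)$. Moreover, $s(\alpha)=-\tau(\alpha)$ if $\alpha=0$ or $C_H(W)$ has no element of order 9.* This follows from the definitions and (2).

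**(iii)** *There are numbers $\sigma(t)$, independent of $\alpha\in\mathcal V$, such that*
$$\tau(\alpha)=\sum_{t\in Q_\alpha,\ 3\nmid\operatorname{ord}t}\sigma(t).$$

To prove (iii), let $\alpha\ne0$. Each such $t$ has a unique lift $\tilde t\in C_H(W)$ of order prime to 3. The elements counted by $\tau(\alpha)$ are the products $w\tilde t$ with $w\in W\setminus\{1\}$. Write $\langle t\rangle=M/L$. Then $\alpha$ extends uniquely to $M$, and defines an $\mathbb F_3$-bundle $P$ over $\Delta/M$. We have $\Omega_K=\Omega_L\times_{\Delta/M}P$, with $\tilde t$ acting through the first factor and $w$ through the second.

Since $|M:L|$ is prime to 3, the vector $b$ determines the values of $\alpha$ on the face generators of $M$. It therefore determines $P$ as a bundle with an action of $YX^{-1}$. So $\sum_{w\ne1}\hat\chi(w\tilde t)$ depends only on $b$ and $t$. The formula also holds at $\alpha=0$, because $Q_\omega=Q$.

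### 4.2. Proof of (9) when $3\nmid|Q|$

Each coset $\alpha+\mathbb F_3\omega$ contains at most one wild vector. Indeed, a nonzero wild vector is negated by some element of $Q$. So $\pm\omega$ are tame. In any other coset, two wild vectors would give two elements of $Q$ whose product acts as a nontrivial transvection on $\langle\alpha,\omega\rangle$. That would force 3 to divide $|Q|$.

By (iii), $\tau$ is constant on each coset. A wild vector contributes $-\tau$, and the other two vectors in its coset contribute at least $\tau/2$ each. A coset with no wild vector contributes at least 0. This proves (9).

### 4.3. Proof of (9) when $3$ divides $|Q|$

Now $3\mid k$. Let $h(\alpha)=(\alpha(c_v))_v$, where $v$ runs over the leaves. The affine map $h$ sends $\mathcal V$ onto the hyperplane
$$\Pi=\Big\{h\in\mathbb F_3^k:\sum h_v=-\sum b_u\Big\},$$
with fibres of equal size. The group $Q$ permutes the coordinates freely.

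**Suppose that $k\ge9$.** Let $i(h)$ be the number of involutions in $Q$ that negate $h$, and let $Q_h$ be the stabilizer of $h$. We claim that, for $h=h(\alpha)$,
$$s(\alpha)\ge[h\text{ has exactly three zeros}]-3i(h)-6(|Q_h|-1).\tag{10}$$

If $i(h)>0$ or $Q_h\ne1$, this follows from (i) and (ii). Otherwise $N_H(W)=W$, so $\alpha$ is tame and $s(\alpha)\ge0$. If in addition $h$ has exactly three zeros, then $K$ has nine leaves. Hence $|H|$ divides 9, so $H=N_H(W)=W$ and $s(\alpha)=1$. This proves (10).

Sum (10) over $\Pi$. The first term contributes at least $\binom k3(2^{k-3}-2)/3$. An involution negates at most $3^{k/2}$ vectors of $\Pi$ and fixes at most $3^{k/2-1}$, so it subtracts at most $5\cdot3^{k/2}$. Any other nonidentity element subtracts at most $6\cdot3^{k/3}$. Also, $|Q|$ divides $k$, and $Q$ has at least two elements of order 3. We obtain:

| $k$ | First term, at least | Amount subtracted, at most |
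|---|---:|---:|
| 9 | 1736 | $8\cdot6\cdot3^3=1296$ |
| 12 | 37400 | $9\cdot5\cdot3^6+2\cdot6\cdot3^4=33777$ |

For $k\ge15$ we have $\binom k3(2^{k-3}-2)/3\ge5(k-1)3^{k/2}$. This holds at $k=15$. Increasing $k$ by 3 multiplies the left side by more than 8, and the right side by less than 7. So (9) holds for all $k\ge9$.

**Suppose that $k\le6$.** Then $Q$ is $C_3$, $C_6$ or $S_3$. Fix $a\in Q$ of order 3.

We first show that $s(\alpha)=-\tau(\alpha)$ for every wild $\alpha$. If $|Q|=3$, this follows from (ii) and Lemma 2.2(b). If $|Q|=6$, all six leaves have the same colour. Then $a$ fixes a vertex, since otherwise the quotient by $a$ would have exactly two leaves, of the same colour, contradicting (1) modulo 3. So $a$ is represented by an element of order 3 in $\Delta$. It follows that $C_H(W)$ has no element of order 9, and (ii) applies.

Let $\mathcal E\subseteq\Pi$ consist of the vectors fixed by $a$ or negated by an involution. Every wild $\alpha$ has $h(\alpha)\in\mathcal E$. If $\sum b_u\ne0$, then $\mathcal E$ is empty and we are done. So assume that $\sum b_u=0$.

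If $|Q|=3$, then $|\mathcal E|=3^{k/3}\le|\Pi|/3$.

If $|Q|=6$, then $|\Pi|=243$ and $a$ fixes 9 vectors. Each involution negates 27 vectors, of which 3 are fixed by $a$. Hence $|\mathcal E|\le9+3\cdot24=|\Pi|/3$. Each involution fixes 9 vectors of $\Pi$, and of these exactly the 3 constant vectors lie in $\mathcal E$.

Define $\theta:\Pi\to\mathbb R$ as follows:

- $\theta=-1$ on $\mathcal E$;
- $\theta=1/2$ on the vectors outside $\mathcal E$ that are fixed by an involution;
- on all remaining vectors, $\theta$ is the constant that makes $\sum_\Pi\theta=0$.

By the counts above, this constant lies in $[0,\frac12]$. Moreover, $\theta$ sums to zero on the fixed set $\Pi^t$ of each involution $t$.

If $t^2=1$, then $\mathcal V^t$ is either empty or, by averaging, maps onto $\Pi^t$ with fibres of equal size. Therefore (i) and (iii) give
$$\sum_{\alpha\in\mathcal V}s(\alpha)\ge\sum_{\alpha\in\mathcal V}\theta(h(\alpha))\tau(\alpha)=\sum_{t^2=1}\sigma(t)\sum_{\alpha\in\mathcal V^t}\theta(h(\alpha))=0.$$
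This proves (9). With Section 3 and Proposition 2.3, Theorem 2 follows. ∎

## 5. Proof of Theorem 1

The functions $\zeta_g$ are multiplicative over direct products, so we may assume that $G$ is irreducible. Dihedral groups are covered by [Ke]. Types $A$ and $B$ are Theorem 2 with $|A|=1$ and $|A|=2$.

Let $G_0$ be a normal subgroup of a group $G_1$, of index prime to $m$. Every $m$-th root of an element of $G_0$ lies in $G_0$. So $\zeta_g$ for $G_0$ is a restriction of $\zeta_g$ for $G_1$. This gives type $D$. It also gives nonnegativity, for the same $m$, for the alternating groups and for the complex reflection groups $G(r,e,n)$ with $\gcd(r,m)=1$.

There remain $H_3,H_4,F_4,E_6,E_7,E_8$. Replacing $m$ by $\gcd(m,\exp G)$ replaces $\zeta_g(z)$ by $\zeta_g(z^j)$, for some $j$ prime to $|G|$. This operation preserves characters. So we may assume that $m\in\{3,5,7,35\}$.

For each prime $p$ concerned, a Sylow $p$-subgroup has order at most $p$, except that it is $C_p\times C_p$ in the following cases.

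| $G$ | $p$ | Reflection subgroup containing a Sylow $p$-subgroup |
|---|---|---|
| $F_4$, $H_4$ | 3 | $A_2\times A_2$ |
| $H_4$ | 5 | $I_2(5)\times I_2(5)$ |
| $E_8$ | 5 | $A_4\times A_4$ |

Put $\mathcal X_m=\{x:x^m=(gx)^m=1\}$. Since these Sylow subgroups have prime exponent, decomposing $x$ and $gx$ into their primary parts gives
$$\zeta_g(z)=[\gcd(\operatorname{ord}z,m)=1]\cdot\#\{x\in\mathcal X_m:xz=zx\}.\tag{11}$$
This depends only on $\langle z\rangle$. So the indicators are rational, and hence are integers. It remains to prove that $\zeta_g$ is positive.

**Lemma 5.1.** *Let $G$ have abelian Sylow $p$-subgroups. Let $C\le G$, and let $\mathcal Y$ be a $C$-invariant set of solutions of $x^p=1$. Suppose that for every $x\in\mathcal Y$ we have $p^2\nmid|C_C(x)|$, and $xW\subseteq\mathcal Y$ for every $W\le C_C(x)$ of order $p$. Then $z\mapsto[z_p=1]\cdot|\mathcal Y^z|$ is positive on $C$.*

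*Proof.* Call $x$ wild if $C_C(x)$ has no normal $p$-complement. By Burnside's theorem, some element of $C_C(x)$ then normalizes $W$ without centralizing it.

A coset $xW$ contains at most one wild element. Otherwise we obtain two nontrivial affine transformations of $xW$ with different fixed points. Their commutator is a translation of order $p$. This is impossible, because the centralizer of $\langle x,W\rangle$ contains a Sylow $p$-subgroup of $G$.

Define a positive function $\psi_x$ on $C_C(x)$. If $x$ is wild, take $\psi_x=1$. Otherwise let $\psi_x$ be 1 on the normal $p$-complement. Outside it, let $\psi_x$ be $-1/(p-1)$ if $xW$ contains a wild element, and 0 if not.

Extend each $\psi_x$ by zero. Their sum is a sum of induced positive functions. It equals $|\mathcal Y^z|$ when $z_p=1$. When $z_p\ne1$, the set $\mathcal Y^z$ is a union of cosets of $\langle z_p\rangle$, and each coset contributes zero. ∎

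**The case $m=p$, $g\ne1$.** Put $C=C_G(g)$. Lemma 5.1 applies to the elements $x\in\mathcal X_p$ that do not commute with $g$. Indeed, if $C_C(x)$ contained a Sylow $p$-subgroup $P$ of $G$, then $x$ and $gx$ would lie in $P$, and so would commute.

Other elements of $\mathcal X_p$ exist only if $g$ has order $p$. They are then all the solutions of $x^p=1$ in $C$. By Gaschütz's splitting theorem, $C=\langle g\rangle\times U$, and $p^2\nmid|U|$. Their contribution to (11) is the regular character of $\langle g\rangle$ times the function of Lemma 5.1 for $U$ and $\{x\in U:x^p=1\}$. So $\zeta_g$ is positive.

**The case $m=p$, $g=1$.** Lemma 5.1 applies unless a Sylow subgroup $P$ has order $p^2$. In that case $p\in\{3,5\}$. The group $\Gamma=N_G(P)/C_G(P)$ has order prime to $p$, and the table shows that it contains $-1$.

Call a line $W<P$ a *mirror* if its pointwise stabilizer in $\Gamma$ is nontrivial. This stabilizer embeds in $\mathbb F_p^\times$, so it contains a unique involution $r$. The line $W'$ fixed by $-r$ is another mirror, and $W''=W$. So the number of mirrors is even, and hence so is the number of other lines.

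For a mirror $W$, put $\mathcal K(W)=\{W'\}$. For a non-mirror $W$, let $\mathcal K(W)$ be the nonempty set of the other non-mirrors.

By the focal subgroup theorem, for each $Z\in\mathcal K(W)$ the projection $P\to P/Z$ extends uniquely to $C_G(W)$. Inflate the sum of the $p-1$ nontrivial characters of $P/Z$ to $C_G(W)$, and average over $Z\in\mathcal K(W)$. The resulting positive function $\psi_W$ does not depend on the choice of $P\supset W$.

Extend each $\psi_W$ by zero. We claim that $\zeta_1=1+\sum_W\psi_W$, where $W$ runs over all subgroups of order $p$ in $G$. This is clear at elements with $z_p=1$. Otherwise put $Z=\langle z_p\rangle$, so that $\psi_Z(z)=-1$. The other subgroups $W$ centralizing $z$ fall into sets of size $p$, according to the value of $P=ZW$. Each set contributes
$$\sum_{W<P,\ W\ne Z}\Big(\frac{p\,[Z\in\mathcal K(W)]}{|\mathcal K(W)|}-1\Big)=0.$$
This proves the claim, so $\zeta_1$ is positive.

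**The case $m=35$.** Here $G$ has type $E_7$ or $E_8$. It has no element of order 35, since such an element requires a rational representation of dimension at least 10. So for $p=5,7$, an element of order divisible by $p$ fixes no point of $\mathcal X_{35}\setminus\mathcal X_p$. Writing $m$ as a superscript, (11) gives
$$\zeta_g^{(35)}=\zeta_g^{(5)}+\zeta_g^{(7)}-[g=1]+\pi,$$
where $\pi$ is the permutation character on $\mathcal X_{35}\setminus(\mathcal X_5\cup\mathcal X_7)$. Since $\zeta_1^{(5)}$ contains the trivial character, the right side is a character. This completes the proof of Theorem 1. ∎
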